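\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rem}{Remark}

\newcommand{\arf}{\mathrm{Arf}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Stably slicing symmetric knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every knot in the 3-sphere is slice in $S^2\times S^2$. We show that the slice disk can be made invariant under any finite symmetry group of the knot, and that a single involution, complex conjugation on $\CP^1\times\CP^1$, serves for all strongly invertible knots. The best previous result used three copies of $S^2\times S^2$. No involution of $S^2\times S^2$ has this property unless its fixed set is a torus. We also determine which strongly invertible knots bound null-homologous invariant disks after equivariant stabilization. Depending on the stabilizations allowed, the complete obstruction lies in $\Z$, $\Z_4$ or $\Z_2$.
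\end{abstract}

\maketitle

\section{Introduction}

Adding copies of $S^2\times S^2$ to the 4-ball removes nearly all obstructions to slicing a knot. Norman and Suzuki showed that every knot bounds a disk once one copy has been added (\cite{N,Su}). If the disk is required to be null-homologous, and any number of copies is allowed, then the only obstruction is the Arf invariant (\cite{FK,Ma,R,S}). We will prove equivariant forms of both statements. The results include:
\begin{itemize}
\item Invariant slice disks in $S^2\times S^2$ for all symmetric knots, with one linear action for all strongly invertible knots and another for all strongly negative amphichiral knots.
\item A strongly invertible knot which is not equivariantly slice for any involution of $S^2\times S^2$ whose fixed set is not a torus.
\item Characterizations of the strongly invertible knots which bound null-homologous invariant disks after stabilization along the fixed set, away from the fixed set, or both.
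\end{itemize}

Equivariant slicing in closed 4-manifolds with involution was introduced by Gabbard \cite{Ga}. Using a symmetric version of the tubing construction of Marengon and Mihajlovi\'c \cite{MM}, he found an involution on the connected sum of three copies of $S^2\times S^2$ for which every strongly invertible knot is equivariantly slice. He also showed that the involution exchanging the factors of $S^2\times S^2$ does not have this property. Whether some other involution of $S^2\times S^2$ does was left open in \cite{Ga}, with the suggestion that one copy might be too few. Theorem~\ref{thm:slice} below answers this question.

All manifolds, actions and surfaces are smooth, and corners are rounded without mention. We refer to \cite{Br} for equivariant tubular neighborhoods, equivariant isotopy extension and Smith theory. The unit sphere and unit disk of an orthogonal representation $V$ are written $S(V)$ and $D(V)$.

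\subsection{Invariant disks in $S^2\times S^2$}

Let $\rho\in O(4)$ be an involution which preserves a knot $K\subset S^3$ and reverses its orientation. Then $K$ is \emph{strongly invertible} if the fixed set of $\rho$ in $S^3$ is a circle, and \emph{strongly negative amphichiral} if it is a pair of points. We call a link strongly invertible if one involution strongly inverts each of its components.

\begin{defn}
Suppose that a finite group $G<O(4)$ preserves a link $K\subset S^3=\partial B^4$ and acts on a closed 4-manifold $X$. Then $K$ is \emph{equivariantly slice} in $X$ if, for some equivariant embedding $B^4\subset X$, it bounds an invariant collection of disjointly embedded disks in $X^\circ:=X\setminus\operatorname{int}B^4$. A knot is \emph{equivariantly H-slice} in $X$ if the disk can be chosen to represent zero in $H_2(X^\circ,\partial X^\circ)\cong H_2(X)$.
\end{defn}

Denote by $c$ the involution of $S^2\times S^2$ which reflects both factors; this is complex conjugation on $\CP^1\times\CP^1$. Denote by $c'$ the involution which reflects the first factor and rotates the second by a half turn. For these two actions the choice of $B^4\subset X$ is immaterial (see \ref{subsec:proof-slice}).

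\begin{thm}\label{thm:slice}
\mbox{}
\begin{enumerate}
\item[(i)] Every strongly invertible knot is equivariantly slice in $(S^2\times S^2,c)$. More generally, every strongly invertible link with $n$ components is equivariantly slice in the equivariant connected sum of $n$ copies of $(S^2\times S^2,c)$.
\item[(ii)] Every strongly negative amphichiral knot is equivariantly slice in $(S^2\times S^2,c')$.
\item[(iii)] A knot preserved by any finite group $G<O(4)$ is equivariantly slice in $S^2\times S^2$ for some action of $G$.
\end{enumerate}
\end{thm}

The proof starts from the familiar fact that the double of the $0$-trace of a knot is $S^2\times S^2$. The point in (i) and (ii) is that the involution on the double does not depend on the knot. In (iii) the action cannot in general be chosen independently of the knot (see \ref{subsec:periodic}).

The next theorem shows that the manifold in (i) cannot be made smaller, and that the type of its fixed set is forced. Let $J$ be the connected sum of seven right-handed trefoils, which is strongly invertible. Let $K_0$ be the strongly invertible knot obtained by tying $J$ symmetrically into both halves of the unknot.

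\begin{thm}\label{thm:sharp}
The knot $J$ is not slice in any closed simply connected 4-manifold with $b_2\leq1$. If $K_0$ is equivariantly slice in $(X,\tau)$, where $X$ is closed, simply connected and spin with $b_2(X)\leq2$, then $b_2(X)=2$, the involution $\tau$ acts by $-1$ on $H_2(X)$, and its fixed set is a torus.
\end{thm}

\subsection{Null-homologous disks}\label{subsec:intro-H}

The linear involution of $S^4$ which fixes a 2-sphere can be stabilized along its fixed set or away from it. Let $(X_{m,n},\tau)$ be the result of adding $m$ pairs of copies of $S^2\times S^2$ at free orbits, with $\tau$ exchanging the two members of each pair, and adding $n$ copies of $(S^2\times S^2,c)$ at fixed points. So $X_{m,n}$ is the connected sum of $2m+n$ copies of $S^2\times S^2$, and its fixed set is a null-homologous orientable surface of genus $n$.

The two fixed points of a strongly invertible knot $K$ cut the axis of $\rho$ into two arcs. Choose one of these and call it $h$. This determines a \emph{quotient knot}
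$$
\kappa:=(K\cup h)/\rho\subset S^3/\rho\cong S^3.
$$
A band move on $K$ along $h$ yields a link of two components which are exchanged by $\rho$. If the band is twisted so that these components have linking number zero with the axis, then their linking number with each other is an even integer $2b(K)$. Details are given in \ref{subsec:b}.

\begin{thm}\label{thm:H}
Let $K$ be a strongly invertible knot.
\begin{enumerate}
\item[(i)] $K$ is equivariantly H-slice in some $X_{0,n}$ if and only if $b(K)=0\in\Z$.
\item[(ii)] $K$ is equivariantly H-slice in some $X_{m,0}$ if and only if
$$
b(K)+2\,\arf(\kappa)=0\in\Z_4.
$$
\item[(iii)] $K$ is equivariantly H-slice in some $X_{m,n}$ if and only if $\arf(K)=0\in\Z_2$. In this case one can take $m=1$.
\end{enumerate}
\end{thm}

In particular, the conditions in (i) and (ii) do not depend on $h$. Neither of them implies the other (see \ref{subsec:realize}). The proof of (ii) uses the intersection invariant $\tau_1$ of Schneiderman and Teichner \cite{ST}, together with Schneiderman's result that $\tau_1$ is the only further obstruction to stably embedding a disk whose self-intersection number vanishes \cite{S}.

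\begin{rem}[Spin 4-manifolds]
A knot which bounds a null-homologous disk in a punctured simply connected spin 4-manifold has trivial Arf invariant \cite{R}. So by (iii), if a strongly invertible knot bounds such a disk at all, then it bounds an invariant one in some simply connected spin 4-manifold with involution.
\end{rem}

\section{Surgery on reflected circles}\label{sec:circles}

This section identifies the results of certain equivariant surgeries and proves Theorem~\ref{thm:slice}. A \emph{reflected circle} in a manifold with involution is an invariant embedded circle on which the involution acts as a reflection. It meets the fixed set in exactly two points.

In \ref{subsec:isotopy} and \ref{subsec:framings}, $(X,\tau)$ is one of the following, and $F$ is its fixed set.
\begin{enumerate}
\item[(A)] The manifold $X_{m,0}$, for some $m\geq0$. Here $F$ is a 2-sphere.
\item[(B)] The 4-sphere with the linear involution for which $F$ is a circle.
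\end{enumerate}
We consider collections of $n$ disjoint reflected circles, with $n=1$ in case (B).

\subsection{Isotopy of reflected circles}\label{subsec:isotopy}

In case (A) the following lemma is a branched-cover form of the fact that 1-handles on an unknotted surface are trivial (\cite{Bo,HK}).

\begin{lem}\label{lem:isotopy}
Any two collections of $n$ disjoint reflected circles in $X$ are related by an equivariant ambient isotopy.
\end{lem}

\begin{proof}
Let $N$ be an invariant tubular neighborhood of $F$, and let $E$ be the closure of its complement. After an equivariant isotopy each circle meets $N$ in two diameters of fibers. A collection is then determined by $n$ disjoint properly embedded arcs in the 4-manifold $E/\tau$, whose $2n$ endpoints lie over distinct points of $F$. An isotopy through such systems of arcs determines an equivariant isotopy of the circles.

First move the $2n$ points of $F$ belonging to one collection onto those belonging to the other. This is possible because $F$ is a connected surface in case (A), and because there are only two points on the circle $F$ in case (B). Then move the endpoints within their fibers until they agree.

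The manifold $E/\tau$ is $(S^1\times B^3)\,\#\,m(S^2\times S^2)$ in case (A) and $\mathbb{RP}^2\times B^2$ in case (B). In both cases its fundamental group is carried by a fiber of $\partial E/\tau\to F$. So by dragging one endpoint of each arc around its fiber we can make corresponding arcs homotopic rel endpoints. A generic homotopy of a 1-manifold in a 4-manifold is an isotopy, and equivariant isotopy extension completes the proof.
\end{proof}

\subsection{Framings}\label{subsec:framings}

Let $P$ be the plane with a reflection. Let $V$ be $\R^3$ with the involution $R=\diag(1,1,-1)$ in case (A), and $R=\diag(-1,-1,1)$ in case (B). An \emph{equivariant framing} of a reflected circle identifies a neighborhood of it with $S(P)\times D(V)$, and surgery replaces this neighborhood by $D(P)\times S(V)$. In case (A), the first two framing vectors span the tangent plane of $F$ at each of the two fixed points.

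\begin{lem}\label{lem:surgery}
Let $X'$ be obtained from $X$ by surgery on $n$ disjoint equivariantly framed reflected circles.
\begin{enumerate}
\item[(i)] If $X'$ is spin, then it is equivariantly diffeomorphic to $X_{m,n}$ in case \textup{(A)}, and to $(S^2\times S^2,c')$ in case \textup{(B)}.
\item[(ii)] In case \textup{(A)} the same conclusion holds if, for each circle, the first two framing vectors induce opposite orientations of $F$ at its two fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first the circle $U=S(P)$ in $S^4=S(P\oplus V)$. Surgery with the constant framing gives the double of $D(P)\times S(V)$, which is $S(P\oplus\R)\times S(V)$. This is $(S^2\times S^2,c)$ in case (A) and $(S^2\times S^2,c')$ in case (B). In case (A) the fixed points of $U$ are antipodal points of the round 2-sphere $F$, so the constant framing induces opposite orientations of $F$ there.

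Up to equivariant homotopy, any other framing of $U$ differs from the constant one by a map $g\colon\R/2\pi\Z\to O(3)$ with $g(-\theta)=Rg(\theta)R$. Multiplying by a constant matrix which commutes with $R$ does not affect the surgery, so we may assume $g(0)=1$. Then $g$ is determined by its restriction to $[0,\pi]$, a path in $SO(3)$ from $1$ to the centralizer $C\cong O(2)$ of $R$. Since $SO(3)/C=\mathbb{RP}^2$, there are exactly two homotopy classes of such paths.

The nontrivial class is represented by rotation through the angle $\theta$ in the last two coordinates. This loop is essential in $SO(3)$, so the corresponding surgery gives the twisted $S^2$-bundle over $S^2$, which is not spin. Moreover $g(\pi)=\diag(1,-1,-1)$, so in case (A) this framing induces the same orientation of $F$ at both fixed points.

In general, Lemma~\ref{lem:isotopy} moves the circles to copies of $U$ in disjoint invariant balls. Thus $X'$ is an equivariant connected sum of $X$ with $n$ manifolds of the two kinds just described. Each of the hypotheses excludes the second kind.
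\end{proof}

\subsection{Proof of Theorem~\ref{thm:slice}}\label{subsec:proof-slice}

\begin{proof}
Let $G<O(4)$ be a finite group preserving a knot $K$. A constant speed parametrization identifies $K$ with $S(V_1)$ for a 2-dimensional orthogonal representation $V_1$ of $G$.

Consider orthonormal framings $(e_1,e_2)$ of the normal bundle of $K$ in the round 3-sphere which represent the $0$-framing, and for which $\langle\nabla_{\dot K}e_1,e_2\rangle$ is constant. Rotating a framing through a periodic angle function $\phi$ adds $\dot\phi$ to this quantity. Hence such framings exist, and any two differ by a constant element of $O(2)$. They are permuted by $G$. So the exponential map identifies a $0$-framed neighborhood of $K$ equivariantly with $S(V_1)\times D(V_2)$, for a second orthogonal representation $V_2$.

The action on $B^4$ therefore extends over the $0$-trace
$$
T=B^4\cup\big(D(V_1)\times D(V_2)\big),
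$$
and over its double $X'=\partial(T\times[-1,1])$. The core of the 2-handle in one copy of $T$ is an invariant disk bounded by $K$, with interior outside $B^4$. So $K$ is equivariantly slice in $X'$. The double of a $0$-trace is diffeomorphic to $S^2\times S^2$ (see \cite{GS}), which proves (iii).

For (i) and (ii), note that $T\times[-1,1]$ is a linear 5-ball with the handle $D(V_1)\times D(V_2\oplus\R)$ attached along $K\subset S^3\subset S^4$. So $X'$ is obtained from $S^4$ by equivariant surgery on the reflected circle $K$. We are in case (A) with $m=0$ if $K$ is strongly invertible, and in case (B) if $K$ is strongly negative amphichiral. Since $X'$ is spin, Lemma~\ref{lem:surgery}(i) identifies its involution. For a strongly invertible link, attach one $0$-framed handle to each component. The double is again spin, so the same lemma identifies it with $X_{0,n}$.
\end{proof}

To see that the choice of ball is immaterial, write either involution as $S(V_1\oplus\R)\times S(V_2\oplus\R)$. Its equivariant diffeomorphisms act transitively on the fixed set. The sign changes of the four coordinates of $V_1\oplus V_2$ give equivariant diffeomorphisms fixing the product of the north poles, and their derivatives meet every component of the centralizer of the involution in $GL_4(\R)$. By uniqueness of equivariant tubular neighborhoods, any two equivariant embeddings of $B^4$ differ by an equivariant diffeomorphism of $S^2\times S^2$.

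\section{Halves of invariant disks}\label{sec:halves}

This section defines $b(K)$ and relates invariant disks to surfaces which are disjoint from their translates. Theorem~\ref{thm:sharp} is proved in \ref{subsec:proof-sharp}. Throughout, $K$ is strongly invertible with axis $A$.

We orient $X^\circ$ so that its oriented boundary is $S^3$. The signed number of intersections between two proper surfaces with disjoint boundaries is then
\begin{equation}\label{eq:lk}
\lk(\partial S,\partial S')+[S]\cdot[S'].
\end{equation}

\subsection{The invariant $b$}\label{subsec:b}

Write $K=K_+\cup\rho K_+$, where $K_+$ is one of the two arcs between the fixed points. Arrange that $K$ meets an $\epsilon$-neighborhood of $A$ in two diameters of fibers. Let $w$ be a unit normal field of $A$ over $h$ which points along $K_+$ at both ends, and form the invariant band
$$
B_w=\{x+sw(x)\mid x\in h,\ |s|\leq\epsilon\}.
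$$
Let $L_w$ be the knot formed by the edge $h+\epsilon w$ together with the part of $K_+$ outside the $\epsilon$-neighborhood. The band move along $B_w$ turns $K$ into the link $L_w\cup\rho L_w$. For every $w$, the knot $L_w$ projects to a copy of $\kappa$ in $S^3/\rho$.

A full twist of $w$ changes $\lk(L_w,A)$ by one. So there is a unique $w$, up to homotopy rel endpoints, with $\lk(L_w,A)=0$. For this $w$ write $L=L_w$, and define
$$
b(K):=\tfrac12\,\lk(L,\rho L),
$$
where $\rho L$ carries the image of the orientation of $L$. Up to the twisting of the band, $L\cup\rho L$ is the butterfly link of Boyle and Issa \cite{BI}.

\begin{lem}\label{lem:parity}
The number $b(K)$ is an integer, and $b(K)\equiv\arf(K)\pmod2$.
\end{lem}

\begin{proof}
Run the proof of Lemma~\ref{lem:isotopy} in $S^3$. The final homotopy of arcs now involves finitely many crossing changes. So $K$ can be turned into the standard unknot by equivariant isotopies and symmetric pairs of crossing changes away from $A$; these are the type A moves of \cite{BC}. Both invariants vanish on the standard unknot.

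A symmetric pair of crossing changes determines two chords on the circle $K$, exchanged by the reflection. If each chord has both ends in one half of $K$, then the chords do not cross and $b$ is unchanged. Otherwise the chords cross. In that case $L$ passes through $\rho L$ twice with the same sign, and $b$ changes by $\pm1$.

The Conway coefficient $a_2$ reduces mod 2 to the Arf invariant. Its alternating sum over the four knots obtained by making neither, one, or both of the changes is $\pm1$ if the chords cross, and $0$ otherwise. The two knots obtained by making one change are exchanged by $\rho$, so their contributions cancel mod 2. Thus the Arf invariant changes exactly when the chords cross.
\end{proof}

\subsection{From disks to halves}

Suppose that $D\subset X^\circ$ is an invariant slice disk for $K$, where $X$ is simply connected. Let $F$ be the fixed surface through the removed ball, and set $F^\circ=F\cap X^\circ$. Since $\tau$ reverses the orientation of $D$, it acts on $D$ as a reflection. Thus $\tau_*[D]=-[D]$, and $D$ meets the fixed set in a single arc $\gamma\subset F^\circ$.

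\begin{lem}\label{lem:half}
Assume that $F$ is orientable.
\begin{enumerate}
\item[(i)] If $[D]=0$, then $\gamma$ separates $F^\circ$.
\item[(ii)] If $\gamma$ separates $F^\circ$, then some $L_w$ bounds an embedded oriented surface $S\subset X^\circ$ such that
$$
S\cap\tau S=\emptyset\qquad\mbox{and}\qquad [D]=[S]-\tau_*[S].
$$
If $F$ is a sphere then $S$ is a disk, and if $[F]=0$ then $\lk(L_w,A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $D$ meets an $\epsilon$-neighborhood of $F$ in the strip $\{x+sw(x)\mid x\in\gamma,\ |s|\leq\epsilon\}$. Here $w$ is a unit normal field of $F$ over $\gamma$, pointing into the half $D_+$ of $D$ which contains $K_+$.

If $\gamma$ does not separate, then some circle in $F^\circ$ crosses it exactly once. Thicken this circle to a thin invariant annulus, using a normal field of $F$ which is independent of $w$ at the crossing. The annulus meets $D$ transversely in one point. Cap one boundary circle with a generic immersed disk, and cap the other with the translate of that disk. The resulting sphere meets $D$ in an odd number of points, which proves (i).

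For (ii), let $F_h\subset F^\circ$ be the subsurface bounded by $\gamma\cup h$. Since $H^2(F_h,\gamma)=0$, the field $w$ extends to a unit normal field of $F$ over $F_h$. Let $S$ be the union of $F_h+\epsilon w$ with the part of $D_+$ outside the $\epsilon$-neighborhood. It is disjoint from $\tau S$, which contains $F_h-\epsilon w$. As a relative cycle $S$ is homologous to $D_+ + F_h$, so $S-\tau S$ is homologous to $D_+-\tau D_+=D$. If $F$ is a sphere then $F_h$, and hence $S$, is a disk. Finally $S$ misses $F$, so the last claim follows from \eqref{eq:lk}.
\end{proof}

\subsection{From halves to disks}

The converse construction trades genus for stabilizations. Non-equivariantly this is a standard surgery argument; compare \cite{CN}.

\begin{lem}\label{lem:double}
Suppose that $L$ bounds a connected embedded oriented surface $S\subset X_{m,0}^\circ$ of genus $g$, with $S\cap\tau S=\emptyset$ and $\tau_*[S]=[S]$. Then $K$ is equivariantly H-slice in $X_{m,2g}$.
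\end{lem}

\begin{proof}
Join $S$ to $-\tau S$ by the band $B_w$, and push the band into the interior along an invariant collar. This gives an invariant null-homologous surface $\Sigma$ of genus $2g$ bounded by $K$. It meets the fixed set in an arc $\gamma$, which cuts it into two surfaces $\Sigma_+$ and $\tau\Sigma_+$ of genus $g$. Since $[\Sigma]=0$, there is an isomorphism $\varphi\colon H_1(X_{m,0}^\circ\setminus\Sigma)\to\Z$ taking the meridian to $1$.

Let $v$ be a unit vector field along $\gamma$ which is tangent to $F$ and normal to $\gamma$. It is normal to $\Sigma$, and it extends to an invariant unit normal field of $\Sigma$ near $\gamma$. Extend it further over $\Sigma_+$. After twisting the extension by a class in $H^1(\Sigma_+,\gamma)$, we may assume that $\varphi$ vanishes on the push-off along $v$ of every loop in $\Sigma_+$. Now extend $v$ over $\tau\Sigma_+$ by symmetry. Since $\tau_*$ is an automorphism of this infinite cyclic group, $\varphi$ vanishes on the push-off of every loop in $\Sigma$.

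Choose $2g$ disjoint arcs in $\Sigma_+$, with ends on $\gamma$, which cut $\Sigma_+$ into a disk. Together with their translates they form $2g$ disjoint reflected circles in $\Sigma$ with connected complement. Frame each circle by $(u,v,v')$, where $u$ is its normal in $\Sigma$ and $v'$ is the remaining normal of $\Sigma$. The involution preserves $u$ and $v$ and negates $v'$, so these framings are equivariant.

Each circle crosses $\gamma$ once in each direction. Hence $u$ agrees with the direction of $\gamma$ at one of its fixed points and is opposite to it at the other, and $(u,v)$ induces opposite orientations of $F$ at the two points. By Lemma~\ref{lem:surgery}(ii), surgery on these circles gives $X_{m,2g}$.

Perform the surgeries on the pair, replacing each $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$. This turns $\Sigma$ into an invariant disk $D$. The effect on the first homology of the complement is to kill the push-offs of the circles along $v$. So $\varphi$ descends to the complement of $D$, and still takes the meridian to $1$. Therefore every closed oriented surface has intersection number zero with $D$, and $[D]=0$.
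\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{subsec:proof-sharp}

We use two classical facts about a closed simply connected 4-manifold $Y$ and a knot $J'\subset\partial Y^\circ$.

First, suppose that $J'$ bounds a generically immersed disk $\Delta$ representing a characteristic class. Suppose that its double points are paired by framed Whitney disks with disjointly embedded boundaries, whose interiors meet $\Delta$ in $N$ points in total. Then
\begin{equation}\label{eq:arf}
N\equiv\arf(J')+\frac{[\Delta]\cdot[\Delta]-\sigma(Y)}{8}\pmod2.
\end{equation}
See \cite{FK,Kl,Ma}; the embedded case, where $N=0$, is due to Robertello \cite{R}.

Second, suppose that $J'$ bounds an embedded disk whose class $\xi$ is divisible by a prime $p$, and let $r=\lfloor p/2\rfloor$. Then the Tristram--Levine signature satisfies the Gilmer--Viro inequality (\cite{Gi,V}):
\begin{equation}\label{eq:sig}
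\Big|\pm\sigma_{J'}(e^{2\pi ir/p})+\sigma(Y)-\frac{2r(p-r)}{p^2}\,\xi\cdot\xi\Big|\leq b_2(Y).
\end{equation}
The sign depends on conventions and will not matter.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The first statement is proved by the usual method for $\CP^2$; compare \cite{Y}. We have $\arf(J)=1$, and $|\sigma_J(e^{2\pi i\theta})|=14$ for $1/3\leq\theta\leq1/2$. If $b_2(Y)=0$ then \eqref{eq:sig} excludes a slice disk.

Suppose that $b_2(Y)=1$, and that $J$ bounds a disk representing $d\geq0$ times a generator. The case $d=1$ contradicts \eqref{eq:arf}. Otherwise let $p$ be the least prime dividing $d$, with $p=2$ if $d=0$. By \eqref{eq:sig}, the number $2r(p-r)d^2/p^2$ lies between $14$ and $16$. But for $d=0,2,3,4,5,6$ it equals $0,2,4,8,12,18$, and for $d\geq7$ it is at least $4d^2/9>16$.

Now let $D$ be an invariant disk for $K_0$ in $(X,\tau)$. Since $X$ is spin with $b_2(X)\leq2$, we have $b_2(X)\in\{0,2\}$ and $\sigma(X)=0$. If $\tau_*$ is the identity on $H_2(X)$ then $[D]=-[D]=0$, and \eqref{eq:sig} contradicts $|\sigma_{K_0}(-1)|=28$. So $b_2(X)=2$, and the trace of $\tau_*$ on $H_2(X)$ is $0$ or $-2$.

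The involution preserves the orientation and the unique spin structure of $X$, and it fixes a surface. It follows that every fixed component is a surface \cite{AB} and is orientable \cite{E}. The fixed set has Euler characteristic $2+\operatorname{tr}\tau_*$, and by the Smith inequality its mod 2 Betti numbers sum to at most $4$. It is therefore a sphere if the trace is $0$, and a torus if the trace is $-2$.

We exclude the sphere by passing to the quotient, as in \cite{Ga}. If the trace is $0$, then $Y=X/\tau$ is a closed simply connected 4-manifold with $b_2(Y)=1$. The arc $\gamma$ separates the disk $F^\circ$, so Lemma~\ref{lem:half} provides a disk $S$ disjoint from $\tau S$. It projects to an embedded disk in $Y^\circ$ bounded by the quotient knot of $K_0$. This quotient knot is $J$, contradicting the first statement.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

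This section first derives the three obstructions, and then constructs the surfaces required by Lemma~\ref{lem:double}. We write $b=b(K)$. By Lemma~\ref{lem:parity}, the condition in (iii) says that $b$ is even.

\subsection{Necessity of the conditions}

There is an orthogonal decomposition
$$
H_2(X_{m,n})=H\oplus\tau_*H\oplus H^-,
$$
where $H$ is a sum of $m$ hyperbolic planes and $\tau_*=-1$ on $H^-$. Suppose that $K$ is equivariantly H-slice in $X_{m,n}$. By Lemma~\ref{lem:half}, $L$ bounds a surface $S$ which is disjoint from $\tau S$ and has $\tau_*[S]=[S]$. Thus $[S]=x+\tau_*x$ for some $x\in H$, and \eqref{eq:lk} gives
$$
b=-x\cdot x.
$$
So $b$ is even, and $b=0$ if $m=0$.

If $n=0$ then $S$ is a disk. It projects to an embedded disk bounded by $\kappa$ in the punctured quotient $Y_m^\circ$, where $Y_m:=X_{m,0}/\tau=\#\,m(S^2\times S^2)$. This disk represents the characteristic class $2x$. By \eqref{eq:arf} we get $\arf(\kappa)\equiv(x\cdot x)/2\pmod2$, so $b+2\,\arf(\kappa)=0\in\Z_4$.

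\subsection{Immersed disks in the quotient}

Let $Z_m$ be the exterior of the branch disk in $Y_m^\circ$, so that
$$
Z_m\cong(S^1\times B^3)\,\#\,m(S^2\times S^2),\qquad \pi_1Z_m=\langle t\rangle.
$$
Its double cover is the exterior of the fixed set in $X_{m,0}^\circ$. From now on $\kappa\subset\partial Z_m$ denotes the image of $L$. It is null-homotopic in $Z_0$ because $\lk(L,A)=0$.

A generically immersed disk $\Delta\subset Z_m$ bounded by $\kappa$ has a Wall self-intersection number
$$
\mu(\Delta)\in Q:=\Z[t^{\pm1}]\big/\big\langle1,\ t^j-t^{-j}\big\rangle,
$$
where the brackets denote an additive span. The group $Q$ is free abelian on the $t^j$ with $j\geq1$. Call a double point \emph{odd} or \emph{even} according to the exponent of its group element, and let $\beta\colon Q\to\Z$ be the sum of the coefficients of the odd powers of $t$.

Let $\widetilde\Delta$ be the lift of $\Delta$ which is bounded by $L$. The intersections of $\widetilde\Delta$ with $\tau\widetilde\Delta$ are the preimages of the odd double points. Fix a disk $\Delta_0\subset Z_0$ bounded by $\kappa$. Then \eqref{eq:lk} gives
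$$
\beta(\mu(\Delta_0))=b.
$$

\begin{lem}\label{lem:tube}
Suppose that $\Delta\subset Z_m$ satisfies $\beta(\mu(\Delta))=0$ and $\tau_*[\widetilde\Delta]=[\widetilde\Delta]$. Then $K$ is equivariantly H-slice in $X_{m,n}$ for some $n$.
\end{lem}

\begin{proof}
The odd double points can be arranged in pairs of opposite sign. After adding local kinks, so can the even ones. For each pair, choose an arc in the domain of $\Delta$ joining a preimage of one point to a preimage of the other. Take these arcs to be disjoint and to avoid all other double points. Removing each pair by a tube along its arc gives an embedded oriented surface bounded by $\kappa$.

Each tube contributes two generators to the first homology of the surface. One is a meridian of the tube, which is null-homotopic in $Z_m$. The other can be taken to change sheets once at each point of the pair. It represents $t^{\pm j\pm j'}$, where $t^j$ and $t^{j'}$ are the group elements of the two points, and this exponent is even. So the surface lifts to the double cover.

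The lift $S$ bounded by $L$ is disjoint from $\tau S$. It is obtained from $\widetilde\Delta$ by tubing, so $[S]=[\widetilde\Delta]$, and Lemma~\ref{lem:double} applies.
\end{proof}

If $b=0$, then Lemma~\ref{lem:tube} applies to $\Delta_0\subset Z_0$. This proves Theorem~\ref{thm:H}(i).

\begin{lem}\label{lem:mu}
If $b$ is even, then $\kappa$ bounds an immersed disk $\Delta\subset Z_1$ with the following properties:
\begin{enumerate}
\item[(i)] $\mu(\Delta)=0$.
\item[(ii)] $[\widetilde\Delta]=x+\tau_*x$ for some $x\in H$ with $x\cdot x=-b$.
\item[(iii)] Some 2-sphere in $Z_1$ has equivariant intersection number $1+t$ with $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the elements $q_j=(2+t+t^{-1})t^j\in Q$ for $j\geq0$. We have $q_0=2t$, and $q_j$ has leading term $t^{j+1}$ for $j\geq1$. So the quotient of $Q$ by their span is generated by $t$ and has order at most two. Also $\beta(q_j)=2$ for every $j$, whereas $\beta(t)=1$. Hence the $q_j$ span exactly the subgroup on which $\beta$ is even. Since $b$ is even, there is a polynomial $f$ with
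$$
(2+t+t^{-1})f(t)=-\mu(\Delta_0)\in Q.
$$
Applying $\beta$ gives $2f(1)=-b$.

Form $Z_1$ by a connected sum away from $\Delta_0$. Let $e,e^*\in\pi_2Z_1$ be the two factor spheres, based so that $\lambda(e,e^*)=1$. Let $\Delta$ be obtained by tubing $\Delta_0$ into a sphere representing
$$
s=(1+t)\big(e+f(t^{-1})e^*\big).
$$
Then $\lambda(\Delta_0,s)=0$ and $\mu(s)=(1+t)(1+t^{-1})f(t)$. So $\mu(\Delta)=0$ and $\lambda(\Delta,e^*)=1+t$. Reducing $s$ modulo $t^2-1$ gives (ii), with $x=e+f(1)e^*$.
\end{proof}

Together, Lemmas~\ref{lem:tube} and \ref{lem:mu} prove Theorem~\ref{thm:H}(iii), with $m=1$.

\subsection{Stabilizing away from the fixed set}

For Theorem~\ref{thm:H}(ii) we must remove the double points of $\Delta$ without adding genus. We recall the relevant obstruction from \cite{ST}, in the notation of \cite{S}.

Let $\Delta$ be a properly immersed disk with $\mu(\Delta)=0$ in a spin 4-manifold $Z$ with torsion-free fundamental group. After adding local kinks, its double points can be paired by framed Whitney disks with disjointly embedded boundaries. The invariant $\tau_1(\Delta)$ is a signed sum of generators $(g_1,g_2,g_3)$, with $g_i\in\pi_1Z$. There is one term for each intersection between $\Delta$ and the interior of a Whitney disk. The relations among these generators include the following:
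\begin{itemize}
\item A generator is invariant under cyclic permutations of its entries, and changes sign under transpositions.
\item For every immersed sphere $S$ one has $(g_1,g_2,\lambda(\Delta,S))=0$, where the last entry is extended linearly.
\end{itemize}
By \cite[Corollary~1]{S}, if $\tau_1(\Delta)=0$ then $\Delta$ is homotopic rel boundary to an embedding in the connected sum of $Z$ with finitely many copies of $S^2\times S^2$.

Now assume that $b+2\,\arf(\kappa)=0\in\Z_4$. Then $b$ is even, so we may take $\Delta\subset Z_1$ from Lemma~\ref{lem:mu}. The translates of the sphere in part (iii) of that lemma give the relations
$$
(t^i,t^j,t^{k+1})=-(t^i,t^j,t^k).
$$
By cyclic symmetry every generator equals $\pm(1,1,1)$, and by antisymmetry $2\cdot(1,1,1)=0$. Hence $\tau_1(\Delta)=N\cdot(1,1,1)$, where $N$ is the total number of intersections between $\Delta$ and the interiors of its Whitney disks.

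To find the parity of $N$, regard $\Delta$ and these Whitney disks as lying in $Y_1^\circ$. There $\Delta$ represents the characteristic class $2x$, so \eqref{eq:arf} gives
$$
N\equiv\arf(\kappa)+\frac{x\cdot x}{2}\equiv\arf(\kappa)+\frac b2\equiv0\pmod2.
$$
Thus $\tau_1(\Delta)=0$, and $\Delta$ is homotopic rel boundary to an embedded disk in some $Z_m$. The lift $S$ of this disk which is bounded by $L$ is disjoint from $\tau S$, and it represents the invariant class $x+\tau_*x$. Lemma~\ref{lem:double}, with $g=0$, shows that $K$ is equivariantly H-slice in $X_{m,0}$. This completes the proof of Theorem~\ref{thm:H}.\qed

\section{Examples}

This section shows that the two kinds of stabilization in Theorem~\ref{thm:H} are not interchangeable, and that Theorem~\ref{thm:slice}(i) has no analogue for large prime periods.

\subsection{Realizing the obstructions}\label{subsec:realize}

Every pair $(b(K),\arf(\kappa))\in\Z\oplus\Z_2$ occurs. As in the proof of Lemma~\ref{lem:parity}, adding a symmetric pair of clasps between the two halves of $K$ changes $b$ by $1$ or $-1$, as we choose. Tying a local trefoil symmetrically into both halves changes $\arf(\kappa)$ and preserves $b$.

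For instance, the granny knot with the inversion exchanging its two summands has $b=0$ and $\arf(\kappa)=1$. It is equivariantly H-slice in some $X_{0,n}$ but in no $X_{m,0}$. A knot with $b=2$ and $\arf(\kappa)=1$ behaves in the opposite way. A knot with $b=2$ and $\arf(\kappa)=0$ needs stabilizations of both kinds.

\subsection{Periodic knots}\label{subsec:periodic}

Let $p$ be an odd prime, and let the generator of $\Z_p$ rotate $S^3$ through $2\pi/p$ about an axis. Suppose that all invariant knots are equivariantly slice in one closed simply connected $\Z_p$-manifold $X$.

For each $j$ prime to $p$ there is an invariant torus knot $T(p,l)$, with $jl\equiv1\pmod p$, which the generator rotates along itself through $2\pi j/p$. The action on an invariant slice disk is conjugate to the same rotation. So $X$ has a fixed point at which $e^{\pm2\pi ij/p}$ are eigenvalues of the generator.

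There are $(p-1)/2$ such pairs of eigenvalues, and each component of the fixed set accounts for at most two of them. By the Smith inequality there are at most $b_2(X)+2$ components. Hence
$$
b_2(X)\geq\frac{p-9}{4}.
$$
In particular, for $p>17$ the action in Theorem~\ref{thm:slice}(iii) must depend on the knot.

\begin{thebibliography}{MM}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II. Applications}, Ann. of Math. 88 (1968), 451--491.

\bibitem[Bo]{Bo} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

\bibitem[BC]{BC} K. Boyle and W. Chen, \emph{Equivariant unknotting numbers of strongly invertible knots}, preprint (2024).

\bibitem[BI]{BI} K. Boyle and A. Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. 15 (2022), 1635--1674.

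\bibitem[Br]{Br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CN]{CN} A. Conway and M. Nagel, \emph{Stably slice disks of links}, J. Topol. 13 (2020), 1261--1301.

\bibitem[E]{E} A. Edmonds, \emph{Orientability of fixed point sets}, Proc. Amer. Math. Soc. 82 (1981), 120--124.

\bibitem[FK]{FK} M. Freedman and R. Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. 32, Part 2 (1978), 85--97.

\bibitem[Ga]{Ga} M. Gabbard, \emph{Equivariantly slice knots in symmetric 4-manifolds}, arXiv:2605.02006 (2026).

\bibitem[Gi]{Gi} P. Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. 264 (1981), 353--380.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[HK]{HK} F. Hosokawa and A. Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. 16 (1979), 233--248.

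\bibitem[Kl]{Kl} M. Klug, \emph{A relative version of Rochlin's theorem}, preprint (2020).

\bibitem[MM]{MM} M. Marengon and S. Mihajlovi\'c, \emph{Unknotting number 21 knots are slice in K3}, preprint (2022).

\bibitem[Ma]{Ma} Y. Matsumoto, \emph{Secondary intersectional properties of 4-manifolds and Whitney's trick}, Proc. Sympos. Pure Math. 32, Part 2 (1978), 99--107.

\bibitem[N]{N} R. A. Norman, \emph{Dehn's lemma for certain 4-manifolds}, Invent. Math. 7 (1969), 143--147.

\bibitem[R]{R} R. Robertello, \emph{An invariant of knot cobordism}, Comm. Pure Appl. Math. 18 (1965), 543--555.

\bibitem[S]{S} R. Schneiderman, \emph{Stable concordance of knots in 3-manifolds}, Algebr. Geom. Topol. 10 (2010), 373--432.

\bibitem[ST]{ST} R. Schneiderman and P. Teichner, \emph{Higher order intersection numbers of 2-spheres in 4-manifolds}, Algebr. Geom. Topol. 1 (2001), 1--29.

\bibitem[Su]{Su} S. Suzuki, \emph{Local knots of 2-spheres in 4-manifolds}, Proc. Japan Acad. 45 (1969), 34--38.

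\bibitem[V]{V} O. Viro, \emph{Link types in codimension-2 with boundary}, Uspekhi Mat. Nauk 30 (1975), 231--232.

\bibitem[Y]{Y} A. Yasuhara, \emph{On slice knots in the complex projective plane}, Rev. Mat. Univ. Complut. Madrid 5 (1992), 255--276.

\end{thebibliography}

\end{document}
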